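\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\jSpec}{j\textnormal{-}\!\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}

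\begin{document}

\title[Cancellation with Arbitrary Endomorphism Rings]{Cancellation of Modules with Arbitrary Endomorphism Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be modules over an algebra over a commutative ring $R$, and let $E:=\End(N)$. Baidya proved that $N\oplus L\cong N\oplus M$ implies $L\cong M$ if $M$ contains $1+\dim(\p)$ copies of $N$ as a summand at each relevant prime $\p$, provided that $N$ is finitely presented, $E$ is module-finite over $R$, and a certain spectrum is Noetherian. We improve this theorem in two ways. First, we prove cancellation without any of the three provisos: it is enough to have $\sr(E_\p)+\dim(R/\p)$ copies at each prime $\p$, where $\sr$ is the stable rank. The proof also gives $\sr(E)\leqslant\sup_\p\,(\sr(E_\p)+\dim(R/\p))$ for every nonzero $R$-algebra $E$. Second, when the rings $E_\p$ have stable rank~$1$, as they do in Baidya's theorem, copies of $N$ are not needed at all. For Noetherian modules, it is enough that each indecomposable summand of the completion $\widehat N_\p$ occur $1+\dim(\p)$ times in $\widehat M_\p$. Neither bound can be lowered by one.
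\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For modules $K$, $L$, and $M$ over a ring $S$, the Module Cancellation Problem asks when an isomorphism $K\oplus L\cong K\oplus M$ forces $L\cong M$. Two lines of work on this problem concern us here.

The first uses the stable rank $\sr(E)$ of the ring $E:=\End_S(K)$. Cancellation holds if $\sr(E)=1$ (Evans~\cite{Eva}) and, more generally, if $\sr(E)$ is finite and $K^{\oplus\sr(E)}$ is a direct summand of $M$ (Warfield~\cite{War}). These results allow arbitrary modules, but their hypotheses are global, and they require a bound on $\sr(E)$. Bounds are known for module-finite algebras (Bass~\cite{Bas}), for endomorphism rings of finitely presented modules over such algebras (Warfield~\cite{War}), for algebras over zero-dimensional rings (Goodearl--Warfield~\cite{GW}), for non-Noetherian commutative rings (Heitmann~\cite{Hei}, Coquand--Lombardi--Quitt\'e~\cite{CLQ}), and for noncommutative Noetherian rings (Stafford~\cite{Sta}).

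The second line imposes local hypotheses on $M$. It includes the theorems of Bass~\cite{Bas}, Dress~\cite{Dre}, and De~Stefani--Polstra--Yao~\cite{DSPY}, all of which involve projectivity. Answering a question of Eisenbud and Evans~\cite{EE}, Baidya removed the projectivity and unified these three theorems. Let $S$ be an algebra over a commutative ring $R$, let $K$ be a direct summand of a finite direct sum of copies of an $S$-module $N$, and let $E:=\End_S(N)$. Baidya's main theorem~\cite[Theorem~1.2]{Bai} gives cancellation under the following conditions:
\begin{enumerate}
\item[(B1)] $X:=\jSpec(R)\cap\Supp_R(N)$ is Noetherian.
\item[(B2)] $N$ is finitely presented over $S$, and $E$ is module-finite over $R$.
\item[(B3)] For some finitely generated $E$-submodule $F$ of $\Hom_S(M,N)$ and every $\p\in X$, there is a split surjection $M_\p\to N_\p^{\oplus(1+\dim_X(\p))}$ with components in $F_\p$.
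\end{enumerate}

We prove three cancellation results that go further. The first is the simplest to state. It shows that (B3) asks for too much: whole copies of $N$ can be replaced by indecomposable pieces, which may vary with $\p$ and need exist only after completion.

\begin{theorem}\label{theorem:short}
Let $S$ be a module-finite algebra over a commutative Noetherian ring $R$, and let $K$ and $M$ be finitely generated $S$-modules. Suppose that, for every $\p\in X:=\jSpec(R)\cap\Supp_R(K)$, every indecomposable direct summand of the completion $\widehat K_\p$ occurs at least $1+\dim_X(\p)$ times in $\widehat M_\p$. Then $K\oplus L\cong K\oplus M\Longrightarrow L\cong M$ for every $S$-module $L$.
\end{theorem}

If a summand occurs $n$ times in $\widehat N_\p$, then (B3) requires it to occur $n(1+\dim_X(\p))$ times in $\widehat M_\p$. Theorem~\ref{theorem:short} removes the factor $n$. In dimension one, results that count multiplicities in this way go back to Drozd; see Guralnick--Levy~\cite{GL}. We know of no earlier result of this kind in higher dimensions.

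Our main theorem joins the two lines of work. For arbitrary $S$-modules $M$ and $N$, let $\delta_\p(M,N)$ be the supremum of the integers $m$ for which some composite $N^{\oplus m}\to M\to N^{\oplus m}$ is multiplication by an element of $R\setminus\p$. Write $E_\p:=E\otimes_RR_\p$. When we work on the $j$-spectrum, we use the following condition, which is automatic for its second part if $E$ is module-finite over $R$:
\begin{enumerate}
\item[(J)] $X:=\jSpec(R)\cap\Supp_R(E)$ is a finite-dimensional Noetherian space, and $\m E_\m\subseteq\Jac(E_\m)$ for every maximal ideal $\m$ of $R$.
\end{enumerate}

\begin{theorem}[Main Theorem]\label{theorem:main}
Let $L$, $M$, and $N$ be arbitrary right modules over an algebra $S$ over a commutative ring $R$, and let $E:=\End_S(N)$. Assume one of the following:
\begin{enumerate}
\item For every $\p\in\Supp_R(E)$, the numbers $\sr(E_\p)$ and $\dim(R/\p)$ are finite, and
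\[
\delta_\p(M,N)\geqslant\sr(E_\p)+\dim(R/\p).
\]
\item Condition \textnormal{(J)} holds, $r$ is an integer with $\sr(E_\m)\leqslant r$ for every maximal ideal $\m$, and $\delta_\p(M,N)\geqslant r+\dim_X(\p)$ for every $\p\in X$.
\end{enumerate}
If $K$ is a direct summand of a finite direct sum of copies of $N$, then $K\oplus L\cong K\oplus M\Longrightarrow L\cong M$.
\end{theorem}

Part~(1) has no Noetherian, finite generation, or finite presentation hypothesis on any ring or module. When $R$ is a field, it is Warfield's theorem. Its proof also bounds the stable rank of an arbitrary algebra (Corollary~\ref{corollary:sr}). Part~(2) with $r=1$ contains Baidya's theorem, and it confirms the expectation in~\cite[Section~4]{Bai} that the finiteness in (B2) can be relaxed.

The third result is the general form of Theorem~\ref{theorem:short}, and it too contains Baidya's theorem. It uses a number $\mult_\p(M,N)\geqslant\delta_\p(M,N)$, defined in Section~\ref{sec:foundations}, that does not change when $N$ is replaced by $N^{\oplus n}$.

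\begin{theorem}\label{theorem:mult}
Let $R$, $S$, $K$, $L$, $M$, $N$, and $E$ be as in Theorem~\ref{theorem:main}. Either let $X:=\Supp_R(E)$ and assume that $\dim(X)$ is finite, or assume \textnormal{(J)} and let $X$ be as in \textnormal{(J)}. Suppose that
\[
\sr(E_\p)=1\quad\text{and}\quad\mult_\p(M,N)\geqslant1+\dim_X(\p)\quad\text{for every }\p\in X.
\]
Then $K\oplus L\cong K\oplus M\Longrightarrow L\cong M$.
\end{theorem}

The gain is already visible over a polynomial ring. In the next example, no choice of $N$ satisfies (B1)--(B3) with $R=S$.

\begin{example}\label{example:1}
\textit{Let $S:=k[x_1,\ldots,x_d]$, where $k$ is a field and $d\geqslant2$. Let $g\in S^{\oplus n}$ be the column of all monomials of degree $3$, and let $K:=M:=S^{\oplus n}/gS$. Then $K\oplus L\cong K\oplus M\Longrightarrow L\cong M$ for every $S$-module $L$.}
\end{example}

The method of~\cite{Bai} puts maps in general position at finitely many primes. This needs a way to clear denominators, and~\cite[Example~4.2]{Bai} shows that the lemma used for it can fail even in stable rank $1$. For Theorem~\ref{theorem:main}(1), we patch local solutions instead. The tools are Quillen's splitting argument~\cite{Qui} and the boundary localizations of Coquand--Lombardi--Roy~\cite{CLR}; the link between them is a transitivity statement (Lemma~\ref{lemma:transitive}).

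Section~\ref{sec:foundations} fixes notation. Sections~\ref{sec:stable} and~\ref{sec:main-lemma} prove our main lemma. Section~\ref{sec:relative} treats a relative problem needed for Theorems~\ref{theorem:main}(2) and~\ref{theorem:mult}, and Section~\ref{sec:main-theorem} proves the three theorems. Section~\ref{sec:examples} verifies Example~\ref{example:1}, shows that the bounds are sharp, and records what we have not settled.

\section{Foundations}\label{sec:foundations}

\subsection*{General conventions}
Rings are associative with unity, and $R$ is always commutative. Modules are right modules, and maps act on the left. We write $U\mid V$ if $U$ is isomorphic to a direct summand of $V$, and $\add(V)$ for the class of all $U$ with $U\mid V^{\oplus n}$ for some $n$. The residue field of $R_\p$ is $\kappa(\p)$.

\subsection*{Topology}
The space $\jSpec(R)$ consists of the primes that are intersections of maximal ideals. Each of its irreducible closed subsets has a generic point. For $\p$ in a subspace $X$ of $\Spec(R)$, the dimension of the closure of $\{\p\}$ in $X$ is $\dim_X(\p)$. For every $R$-algebra $E$, the set $\Supp_R(E)$ is the closed set defined by $\Ann_R(E)$.

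\subsection*{Stable rank}
A row $(a_1,\ldots,a_n)$ over a ring $E$ is \textit{unimodular} if $\sum a_iE=E$. The \textit{stable rank} $\sr(E)$ is the least $r\geqslant1$ such that, for every unimodular row $(a_1,\ldots,a_r,b)$, some row $(a_1+by_1,\ldots,a_r+by_r)$ is unimodular. We use the following standard facts~\cite{Bas,Vas,Vas2}. Stable rank is left-right symmetric, does not increase on passing to a quotient ring, and is unchanged modulo the Jacobson radical. For a finite product, it is the maximum over the factors. Semilocal rings have stable rank $1$, and so do matrix rings over rings of stable rank $1$.

\subsection*{Passage to projective modules}
Given $S$-modules $M$ and $N$, let $A:=\End_S(N\oplus M)$. The functor $\Hom_S(N\oplus M,-)$ is an $R$-linear equivalence from $\add(N\oplus M)$ to the category of finitely generated projective $A$-modules; this device is due to Dress~\cite{Dre}. If $K\in\add(N)$ and $K\oplus L\cong K\oplus M$, then $L\in\add(N\oplus M)$. We may therefore prove Theorems~\ref{theorem:main} and~\ref{theorem:mult} over $A$.

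\textit{From here through Section~\ref{sec:main-theorem}, unless we say otherwise, $A$ is an arbitrary $R$-algebra, all modules are finitely generated and projective, and $E:=\End_A(N)$.} Thus surjections split, and $\Hom$ commutes with base change on $R$. Maps lift modulo two-sided ideals of $A$. Finitely many modules, maps, and equations given over a localization $T^{-1}A$ are already defined over $A_t$ for some $t\in T$.

\subsection*{The operators $\delta$ and $\mult$}
In this setting, $\delta_\p(M,N)$ is the supremum of the $m$ with $N_\p^{\oplus m}\mid M_\p$. Let $M(\p)$ and $N(\p)$ be the modules induced over the fiber $A\otimes_R\kappa(\p)$. We define $\mult_\p(M,N)$ to be the supremum of the $m$ for which there is a module $Q$ over the fiber with
\[
\add(Q)=\add(N(\p))\qquad\text{and}\qquad Q^{\oplus m}\mid M(\p).
\]
Taking $Q=N(\p)$ shows that $\mult_\p\geqslant\delta_\p$. For arbitrary $S$-modules, $\mult_\p(M,N)$ is defined through the equivalence above.

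\subsection*{Trivial surjections}
An \textit{elementary operation} on a map $(e,f):N\oplus M\to N$ replaces it with $(e,f+ey)$ or with $(e+fz,f)$, where $y:M\to N$ and $z:N\to M$. We call $y$ or $z$ the \textit{parameter} of the operation. Each operation is composition with an automorphism of $N\oplus M$, and each lifts modulo any two-sided ideal of $A$. A surjection is \textit{trivial} if finitely many elementary operations carry it to $(1,0)$. The kernel of a trivial surjection is isomorphic to $M$. Hence, if every surjection $N\oplus M\to N$ is trivial, then $N\oplus L\cong N\oplus M\Longrightarrow L\cong M$.

\section{The case of a stable module}\label{sec:stable}

We call $M$ \textit{$N$-stable} if, for every surjection $(e,f):N\oplus M\to N$, there is $y:M\to N$ with $f+ey$ surjective. This is a form of Warfield's substitution property, and the first lemma is essentially in~\cite[Section~1]{War}.

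\begin{lemma}\label{lemma:basic}
\leavevmode
\begin{enumerate}
\item If $M$ is $N$-stable, then so is $M\oplus M'$ for every $M'$.
\item For $r\geqslant1$, the module $N^{\oplus r}$ is $N$-stable if and only if $\sr(E)\leqslant r$.
\item If $M$ is $N$-stable, then every surjection $N\oplus M\to N$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(e,f,f'):N\oplus M\oplus M'\to N$ have section $(w,z,z')^\top$. Then $(ew+f'z',f)$ is surjective, so $f+(ew+f'z')y$ is surjective for some $y$. This map factors through $(f+ewy,f')$, which is therefore surjective.

(2) This follows from the definitions and (1).

(3) Make $f$ surjective, use it to change $e$ to $1$, and then clear $f$.
\end{proof}

Fix a surjection $\phi=(e,f):P\to N$, where $P:=N\oplus M$, and let $u:N\to P$ be the inclusion. A \textit{solution} for $\phi$ is a map $\psi:P\to N$ such that $\psi u=1$ and $(\phi,\psi)^\top:P\to N^{\oplus2}$ is surjective. The map $\psi=(1,-y)$ is a solution exactly when $\phi$ maps $\ker\psi$ onto $N$, that is, when $f+ey$ is surjective. So $M$ is $N$-stable if and only if every $\phi$ has a solution. Let
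\[
I:=\{x\in\End_A(P):xu=0\text{ and }\phi x=0\}.
\]
This $R$-module is closed under multiplication, and its formation commutes with localization. The automorphisms of $P$ in $1+I$ form a group $G$, which acts on the solutions by $\psi\mapsto\psi g$. For a localization $R'$ of $R$, we write $G(R')$ for the corresponding group over $A\otimes_RR'$.

The next lemma says that one spare copy of $N$ makes this action transitive, and that unipotent elements suffice.

\begin{lemma}\label{lemma:transitive}
Suppose that every module $M'$ with $N\oplus M'\cong M$ is $N$-stable. If $\psi_0$ and $\psi_1$ are solutions for $\phi$, then
\[
\psi_1(1+x_1)(1+x_2)(1+x_3)=\psi_0
\]
for some $x_1,x_2,x_3\in I$ with $x_i^2=0$.
\end{lemma}

\begin{proof}
Choose $v:N\to P$ with $\phi v=1$ and $\psi_0v=0$, and let $M':=\ker\phi\cap\ker\psi_0$. The matrix
\[
\begin{pmatrix}\psi_0\\ \phi\end{pmatrix}\begin{pmatrix}u&v\end{pmatrix}=\begin{pmatrix}1&0\\e&1\end{pmatrix}
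\]
is invertible, so $P=uN\oplus vN\oplus M'$. Since $N\oplus M'\cong P/uN\cong M$, the module $M'$ is $N$-stable. In the new coordinates,
\[
u=(1,0,0)^\top,\qquad\phi=(e,1,0),\qquad\psi_0=(1,0,0),\qquad\psi_1=(1,a,b)
\]
for some $a$ and $b$. The kernel of $\phi$ consists of the triples $(n,-en,m')$, and $\psi_1$ maps it onto $N$. Hence $(1-ae,b):N\oplus M'\to N$ is surjective.

For $c:M'\to N$ and $z:N\to M'$, the maps
\[
x(c):=\begin{pmatrix}0&0&c\\0&0&-ec\\0&0&0\end{pmatrix},\qquad
x'(z):=\begin{pmatrix}0&0&0\\0&0&0\\0&z&0\end{pmatrix}
\]
belong to $I$ and have square zero. They act by
\begin{align*}
(1,a,b)(1+x(c))&=(1,\ a,\ b+(1-ae)c),\\
(1,a,b)(1+x'(z))&=(1,\ a+bz,\ b).
\end{align*}
Since $M'$ is $N$-stable, a move of the first kind makes $b$ surjective. A move of the second kind then makes $a=0$, and one more move of the first kind makes $b=0$.
\end{proof}

\begin{lemma}[{cf.~Quillen~\cite[Lemma~1]{Qui}}]\label{lemma:split}
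Let $sR+tR=R$, and let $g=(1+x_1)\cdots(1+x_n)$, where $x_i\in I_{st}$ and $x_i^2=0$. Then there are $g_1\in G(R_s)$ and $g_2\in G(R_t)$ with $g=g_1g_2$ over $R_{st}$.
\end{lemma}

\begin{proof}
Using central variables, let
\[
\theta(Y):=(1+Yx_1)\cdots(1+Yx_n),\qquad\Theta(Y,Z):=\theta(Y+Z)\theta(Y)^{-1}.
\]
Both $\Theta$ and $\Theta^{-1}$ belong to $1+ZI_{st}[Y,Z]$. For large $k$, the element $\Theta(Y,t^kZ)$ and its inverse are therefore the images of some $\xi,\eta\in1+ZI_s[Y,Z]$. The polynomials $\xi\eta-1$ and $\eta\xi-1$ are divisible by $Z$ and are killed by a power of $t$. Multiplying $Z$ by that power, we may assume that they vanish.

Thus, for all large $k$ and all $y,z\in R$, the element $\Theta(y,t^kz)$ comes from $G(R_s)$. By symmetry, $\Theta(y,s^kz)$ comes from $G(R_t)$. Write $1=s^ka+t^kb$. Then $g=\theta(1)=\Theta(s^ka,t^kb)\,\Theta(0,s^ka)$.
\end{proof}

\section{Our main lemma}\label{sec:main-lemma}

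We now pass from local stability to global stability, at the cost of $\dim(R/\p)$ copies of $N$ at $\p$.

\begin{lemma}[Main Lemma]\label{lemma:main}
Suppose that, for every prime $\p$ of $R$ with $N_\p\neq0$, the number $d:=\dim(R/\p)$ is finite and $M_\p\cong N_\p^{\oplus d}\oplus M_0$ for some $N_\p$-stable $A_\p$-module $M_0$. Then $M$ is $N$-stable.
\end{lemma}

\begin{proof}
Suppose that $M$ is a counterexample. We will find a localization $R''$ of $R$ and a counterexample $M'$ over $A\otimes_RR''$, for the module $N\otimes_RR''$, such that
\begin{equation}\label{eq:drop}
\dim(R''/\p R'')+1\leqslant\dim(R/\p)
\end{equation}
for every prime $\p$ of $R$ that survives in $R''$.

Choose a surjection $\phi$ with no solution, and let $J$ be the set of $s\in R$ such that $\phi$ has a solution over $R_s$. This set contains $0$, omits $1$, and is closed under multiplication by $R$. For every maximal ideal $\m$, the module $M_\m$ is $N_\m$-stable, by Lemma~\ref{lemma:basic}(1) or because $N_\m=0$. So $J$ lies in no maximal ideal. Consequently $J$ is not an ideal, and there are $s,t\in J$ with $s+t\notin J$.

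Let $R':=R_{s+t}$, and divide $s$ and $t$ by $s+t$ so that $s+t=1$ in $R'$. There are solutions $\psi_s$ over $R'_s$ and $\psi_t$ over $R'_t$, but there is none over $R'$. Let $R''$ be the localization of $R'$ at
\[
\{s^n(1+sa):n\geqslant0,\ a\in R'\}.
\]
A prime $\q$ of $R'$ that survives in $R''$ satisfies $s\notin\q$ and $\q+sR'\neq R'$. It is therefore properly contained in a prime of $R'$ that contains $s$. So every chain of primes of $R''$ extends upward by one step in $\Spec(R)$. This proves~\eqref{eq:drop}.

We claim that, over $R''$, some module $M'$ with $N\oplus M'\cong M$ is not $N$-stable. Suppose otherwise. Both $s$ and $t=1-s$ are units of $R''$, so Lemma~\ref{lemma:transitive} gives $\psi_sg=\psi_t$ over $R''$, where $g$ is a product of elements $1+x_i$ with $x_i\in I\otimes_RR''$ and $x_i^2=0$. These maps and equations are defined over $R'_{stw}$ for some $w\in1+sR'$. Replace $t$ with $tw$, which is still comaximal with $s$. Lemma~\ref{lemma:split} gives $g=g_1g_2$ with $g_1\in G(R'_s)$ and $g_2\in G(R'_t)$. The solutions $\psi_sg_1$ and $\psi_tg_2^{-1}$ agree over $R'_{st}$, so they glue to a map $\psi$ over $R'$. Being a solution is a local property, so $\psi$ is a solution over $R'$. This contradiction proves the claim.

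We check that $M'$ satisfies the hypothesis of the lemma over $R''$. Let $\p$ survive in $R''$, with $N_\p\neq0$, and let $d:=\dim(R/\p)$. By~\eqref{eq:drop}, we have $d\geqslant1$, and
\[
N_\p\oplus M'_\p\cong N_\p\oplus\bigl(N_\p^{\oplus(d-1)}\oplus M_0\bigr).
\]
Parts (1) and (3) of Lemma~\ref{lemma:basic} give $M'_\p\cong N_\p^{\oplus(d-1)}\oplus M_0$. Since $\dim(R''/\p R'')\leqslant d-1$, part (1) shows that $M'_\p$ has the required form. So $M'$ is a counterexample.

Repeating the construction gives localizations $R_i=T_i^{-1}R$ with $T_1\subseteq T_2\subseteq\cdots$, each carrying a counterexample. In particular, $N\otimes_RR_i\neq0$, so $\Ann_R(N)$ misses $\bigcup T_i$. Choose a prime $\p\supseteq\Ann_R(N)$ that misses $\bigcup T_i$. Then $N_\p\neq0$, so $\dim(R/\p)$ is finite. By~\eqref{eq:drop}, the numbers $\dim(R_i/\p R_i)$ form an infinite strictly decreasing sequence of nonnegative integers, which is impossible.
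\end{proof}

\begin{corollary}\label{corollary:sr}
For every commutative ring $R$ and every nonzero $R$-algebra $E$,
\[
\sr(E)\leqslant\sup\{\sr(E_\p)+\dim(R/\p):\p\in\Supp_R(E)\}.
\]
\end{corollary}

\begin{proof}
We may assume that the supremum is an integer $n$. Apply Lemmas~\ref{lemma:basic} and~\ref{lemma:main} with $A=N=E$ and $M=E^{\oplus n}$.
\end{proof}

\section{The case of a surjection that is trivial modulo an ideal}\label{sec:relative}

The goal of this section is Lemma~\ref{lemma:relative}. It involves the stable rank of an auxiliary ring, and the first two lemmas will be used to bound that stable rank. The first adapts Bass's proof of his Stable Range Theorem~\cite{Bas}.

\begin{lemma}\label{lemma:jspec}
Suppose that $\jSpec(R)$ is Noetherian of dimension at most $d$, where $d\geqslant0$. Let $\Lambda$ be an $R$-algebra with $\m\Lambda_\m\subseteq\Jac(\Lambda_\m)$ and $\sr(\Lambda_\m)\leqslant r$ for every maximal ideal $\m$. Then $\sr(\Lambda)\leqslant r+d$.
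\end{lemma}

\begin{proof}
We may assume that $R\neq0$. Let $n:=r+d$, and let $(a,b)$ be unimodular, where $a=(a_1,\ldots,a_n)$. We seek a row $y$ with $a+by$ unimodular. We may add multiples of $b$ to $a$, and we may multiply $a$ by an invertible matrix.

Choose distinct maximal ideals $\m_1,\ldots,\m_k$ so that each irreducible component of $\jSpec(R)$ contains one of them. The quotient $\overline\Lambda:=\prod\Lambda/\m_i\Lambda$ of $\Lambda$ has stable rank at most $r$, so we may assume that $a$ is unimodular over $\overline\Lambda$. If $d=0$, then the $\m_i$ are all the maximal ideals. In that case, $a$ is unimodular over every $\Lambda_\m$ and hence over $\Lambda$.

Let $d\geqslant1$. By Lemma~\ref{lemma:basic}, elementary operations carry $a$ to $(1,0,\ldots,0)$ over $\overline\Lambda$. Lifting them, we may assume that $a_1$ is a unit of every $\Lambda_{\m_i}$. The ideal $\mathfrak c:=\{t\in R:t\cdot1\in a_1\Lambda\}$ then lies in no $\m_i$, so $\jSpec(R/\mathfrak c)$ has dimension at most $d-1$. By induction, $\sr(\Lambda/\mathfrak c\Lambda)\leqslant n-1$.

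Choose $w$ and $w'$ with $(a_2,\ldots,a_n,a_1w+bw')$ unimodular. There are $y_2,\ldots,y_n$ such that the elements $a_i+(a_1w+bw')y_i$, for $i\geqslant2$, form a unimodular row modulo $\mathfrak c\Lambda$. Since $\mathfrak c\Lambda\subseteq a_1\Lambda$, the row $(a_1,a_2+bw'y_2,\ldots,a_n+bw'y_n)$ is unimodular.
\end{proof}

For an $R$-algebra $B$ and $\varepsilon\in B$, let $B^\varepsilon$ denote the $R$-algebra $R\oplus B$ with product
\[
(t,x)(t',x'):=(tt',\ tx'+t'x+x\varepsilon x').
\]
This construction commutes with localization. The next lemma is a variant of Vaserstein's results on one-sided ideals in rings of stable rank $1$~\cite{Vas2}.

\begin{lemma}\label{lemma:homotope}
Let $R$ be local with maximal ideal $\m$.
\begin{enumerate}
\item If $\sr(B)=1$, then $\sr(B^\varepsilon)=1$.
\item If $\m B\subseteq\Jac(B)$, then $\m B^\varepsilon\subseteq\Jac(B^\varepsilon)$.
\end{enumerate}
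\end{lemma}

\begin{proof}
If $1+\varepsilon x$ has a right inverse $v$, then $(1,x)$ has the right inverse $(1,-xv)$. Under the hypothesis of (2), every element of $1+\m B^\varepsilon$ is therefore right invertible. This proves (2).

For (1), note that $\nu(t,x):=t+x\varepsilon$ defines a ring homomorphism $B^\varepsilon\to B$, and that $c\cdot(0,y)=(0,\nu(c)y)$. Let $(a,c)$ be unimodular over $B^\varepsilon$. The first coordinate of $a$ or of $a+c$ is a unit of $R$, so we may assume that $a=(1,x)$. Applying $\nu$ gives $(1+x\varepsilon)w+\nu(c)w'=1$ for some $w,w'\in B$. Hence
\[
\varepsilon x=(1+\varepsilon x)\varepsilon wx+\varepsilon\nu(c)w'x,
\]
so $(1+\varepsilon x,\varepsilon\nu(c))$ is unimodular over $B$. Choose $y$ with $1+\varepsilon(x+\nu(c)y)$ right invertible. Then $a+c\cdot(0,y)=(1,x+\nu(c)y)$ is right invertible.
\end{proof}

\begin{lemma}\label{lemma:radical}
If $N\in\add(M)$, then every surjection $N\oplus M\to N$ that is trivial modulo $\Jac(A)$ is trivial.
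\end{lemma}

\begin{proof}
After lifting operations, we may assume that the surjection is $(1+x,f)$ with $x\in\Jac(E)$. Write $1_N=\sum_{i=1}^n\alpha_i\beta_i$ with $\alpha_i:M\to N$ and $\beta_i:N\to M$. The maps $e_i:=1+\sum_{l\leqslant i}\alpha_l\beta_lx$ are units of $E$, with $e_n=1+x$ and $e_0=1$. When the first entry is a unit, one operation changes the second entry to any desired map. So we can pass from $(e_i,*)$ to $(e_i,\alpha_i)$ and then to $(e_{i-1},\alpha_i)$. We eventually reach $(1,*)$ and then $(1,0)$.
\end{proof}

Now let $s\in R$, and let $Q$ be an $A_s$-module with $\add(Q)=\add(N_s)$. Choose $\iota:Q\to N_s^{\oplus j}$ and $\pi:N_s^{\oplus j}\to Q$ with $\pi\iota=1$. Let $B:=\End_A(N^{\oplus j})$, and choose $c\geqslant0$ such that $s^c\iota\pi$ is the image of some $\varepsilon\in B$. Let
\begin{equation}\label{eq:Lambda}
\Lambda:=R\cdot1_Q+s^c\pi B\iota\subseteq\End_{A_s}(Q).
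\end{equation}
The rule $(t,x)\mapsto t+s^c\pi x\iota$ is a ring homomorphism from $B^\varepsilon$ onto $\Lambda$.

The module $Q$ need not be defined over $A$. The next lemma shows that we can still use it, provided that our surjection is sufficiently close to $(1,0)$.

\begin{lemma}\label{lemma:relative}
In this situation, suppose that $\Jac(A)=0$, that $Q^{\oplus m}\mid M_s$, and that $\sr(\Lambda)\leqslant m$. Then there is $k\geqslant1$ such that every surjection in $(1,0)+s^k\Hom_A(N\oplus M,N)$ is trivial.
\end{lemma}

\begin{proof}
We first filter the maps between $M_s$, $N_s$, and $Q$. For $U=M_s,N_s,Q$, let $\widetilde U:=M,N,N^{\oplus j}$, respectively. Let $\iota_Q:=\iota$ and $\pi_Q:=\pi$, and let $\iota_U$ and $\pi_U$ be identity maps in the other two cases. For $l\in\ZZ$, define
\[
O_l(U,V):=s^{l+c}\,\pi_V\Hom_A(\widetilde U,\widetilde V)\,\iota_U\subseteq\Hom_{A_s}(U,V).
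\]
A matrix of maps \textit{lies in $O_l$} if its entries do. Every map lies in some $O_l$. Also $O_{l+1}=sO_l\subseteq O_l$ and $O_lO_{l'}\subseteq O_{l+l'}$. Each $O_l$ is preserved by composition with elements of $\Lambda=R\cdot1_Q+O_0(Q,Q)$ and with maps defined over $A$ between $M$ and $N$.

Choose $p:M_s\to Q^{\oplus m}$ and $q:Q^{\oplus m}\to M_s$ with $pq=1$. Moving a power of $s$ from one to the other, we may assume that $p\in O_0$ and $q\in O_{-a}$ for some $a\geqslant0$.

\medskip
\noindent\textit{Claim. Let $l\geqslant1$, and let $\phi$ be a surjection over $A$ with
\[
\phi_s=(1+\alpha x,\ \alpha h),
\]
where $\alpha=(\alpha_1,\ldots,\alpha_n):Q^{\oplus n}\to N_s$ lies in $O_0$, and where $x:N_s\to Q^{\oplus n}$ and $h:M_s\to Q^{\oplus n}$ lie in $O_{2l+a}$. Then three elementary operations over $A$, with parameters divisible by $s$, carry $\phi$ to a surjection of the same form in which $x$ and $h$ lie in $O_l$ and have first rows $x_1=0$ and $h_1=0$.}

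\medskip
Let $(w,z)^\top$ be a section of $\phi$ over $A$, and let $\rho:=xw+hz\in O_0$. Then $w=1-\alpha\rho$, so $(1+x\alpha)\rho=x+hz$. It follows that
\[
(1+x\alpha)(1-\rho\alpha)+hz\alpha=1.
\]
Let $b$ be the first row of $1+x\alpha$, and let $b'$ be the first column of $1-\rho\alpha$. Their entries lie in $\Lambda$, and $bb'+h_1z\alpha_1=1$. Define
\[
z_0:=(1-qp)z\alpha_1\in O_{-a},\qquad\lambda:=s^{-l}h_1q,\qquad\gamma:=bb'+h_1z_0.
\]
Then $pz_0=0$, the row $\lambda$ lies in $\Lambda^{1\times m}$, and $\gamma\in\Lambda$. Moreover,
\[
\lambda\cdot(s^lpz\alpha_1)+\gamma=1,
\]
so $(\lambda,\gamma)$ is unimodular over $\Lambda$. Since $\sr(\Lambda)\leqslant m$, there are $\eta\in\Lambda^{1\times m}$ and $\theta\in\Lambda^{m\times1}$ with $(\lambda+\gamma\eta)\theta=1$. Let
\[
y:=s^lb'\eta p\in O_l,\qquad\zeta:=(s^{-l}q+z_0\eta)\theta\in O_{-l-a}.
\]
Using $pq=1$ and $pz_0=0$, we get
\[
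(h_1+by)\zeta=(\lambda+h_1z_0\eta+bb'\eta)\theta=1.
\]
We now perform three operations, updating $x$ and $h$ after each one.
\begin{enumerate}
\item The parameter $\alpha y:M_s\to N_s$ replaces $h$ with $h+(1+x\alpha)y$. Now $h\in O_l$ and $h_1\zeta=1$.
\item The parameter $-\zeta x_1:N_s\to M_s$, which lies in $O_l$, replaces $x$ with $x-h\zeta x_1$. Now $x\in O_l$ and $x_1=0$.
\item The parameter $-\alpha_1h_1:M_s\to N_s$ replaces $h$ with $h-(1+x\alpha)(h_1,0,\ldots,0)^\top$. Since $x_1=0$, we now have $h_1=0$, and still $h\in O_l$.
\end{enumerate}
All three parameters lie in $O_1$, so they come from maps over $A$ that are divisible by $s$. This proves the claim.

Since $N_s\in\add(Q)$, there are $\alpha:Q^{\oplus n}\to N_s$ and $\beta:N_s\to Q^{\oplus n}$ with $\alpha\beta=1$ and $\alpha\in O_0$. Let $l_0:=1$ and $l_{i+1}:=2l_i+a$. Choose $k\geqslant1$ with $s^k\beta\in O_{l_n}$. If $\phi\in(1,0)+s^k\Hom_A(N\oplus M,N)$, then $\phi_s$ has the form in the claim, with
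\[
(x,h):=\beta\bigl(\phi_s-(1,0)\bigr)\in O_{l_n}.
\]
Apply the claim $n$ times, each time discarding the first entry of $\alpha$ and the zero rows of $x$ and $h$. We obtain a surjection $\phi'=(1,0)+s\omega$ over $A$ with $\phi'_s=(1,0)$. So a power of $s$ kills $\omega$.

If $v\in A$ and $s^iv=0$ for some $i\geqslant1$, then $AsvA$ is nilpotent, and so $sv=0$ because $\Jac(A)=0$. As an $R$-module, $\Hom_A(N\oplus M,N)$ embeds in a direct sum of copies of $A$. Hence $s\omega=0$, and $\phi'=(1,0)$.
\end{proof}

\section{Our main theorems and their consequences}\label{sec:main-theorem}

\begin{proof}[Proof of Theorems~\ref{theorem:main} and~\ref{theorem:mult}]
We work with projective modules over $A$, as in Section~\ref{sec:foundations}. If $K\oplus L\cong K\oplus M$, then $N^{\oplus n}\oplus L\cong N^{\oplus n}\oplus M$ for some $n$. All of our hypotheses persist when $M$ is replaced by $N^{\oplus i}\oplus M$, so we may cancel one copy of $N$ at a time. It therefore suffices to prove that every surjection $\phi:N\oplus M\to N$ is trivial.

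Under hypothesis (1) of Theorem~\ref{theorem:main}, parts (1) and (2) of Lemma~\ref{lemma:basic} show that the main lemma applies. So $M$ is $N$-stable, and $\phi$ is trivial by Lemma~\ref{lemma:basic}(3).

We treat Theorems~\ref{theorem:main}(2) and~\ref{theorem:mult} together, setting $r:=1$ for the latter.

\smallskip
\textit{Step 1: $N\in\add(M)$.} Let $\mathfrak t$ be the ideal of $E$ consisting of the maps that factor through some $M^{\oplus n}$, and let $C:=E/\mathfrak t$. For each $\p\in X$, our hypotheses give $N(\p)\in\add(M(\p))$, so $C\otimes_R\kappa(\p)=0$. Suppose that $C\neq0$. If $X=\Supp_R(E)$, let $\p$ be a prime minimal over $\Ann_R(C)$; then $\p C_\p$ is a nil ideal. If (J) holds, let $\p$ be a maximal ideal with $C_\p\neq0$. In both cases, $\p\in X$, $C_\p\neq0$, and $\p C_\p\subseteq\Jac(C_\p)$. So $C\otimes_R\kappa(\p)\neq0$, a contradiction.

\smallskip
\textit{Step 2: a minimal counterexample.} Suppose that $\phi$ is not trivial. If $\phi$ is trivial modulo the union of a chain of two-sided ideals of $A$, then it is trivial modulo one of them. By Zorn's Lemma, there is an ideal that is maximal among those modulo which $\phi$ is not trivial. Replace $A$ with its quotient by this ideal. This replaces $E$ with a quotient ring and $X$ with a closed subset, and it does not decrease $\delta_\p$ or $\mult_\p$. So our hypotheses persist.

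Now $\phi$ is trivial modulo every nonzero ideal of $A$. By Step~1 and Lemma~\ref{lemma:radical}, we have $\Jac(A)=0$, and hence $\Jac(E)=0$. Also $E\neq0$. The ideal $\mathfrak a:=\Ann_R(E)$ kills $N$, so $\phi$ is not trivial modulo $\mathfrak aA$. Thus $\mathfrak aA=0$, and we may replace $R$ with $R/\mathfrak a$. Then $R$ is a central subring of $E$, so $R$ is reduced. Moreover, $X$ is now $\Spec(R)$ or $\jSpec(R)$.

Let $d:=\dim(X)$, and choose $\p\in X$ with $\dim_X(\p)=d$. We claim that $\p$ is a minimal prime of $R$. This is clear if $X=\Spec(R)$. Suppose that (J) holds. For $t\in\Jac(R)$ and $x\in E$, the element $1-tx$ is a unit of every $E_\m$ and hence of $E$. So $\Jac(R)\subseteq\Jac(E)=0$. The finitely many minimal members of $X$ therefore have intersection zero, which makes them the minimal primes of $R$. This proves the claim, and it follows that $R_\p=\kappa(\p)$.

\smallskip
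\textit{Step 3: the contradiction.} Let $m:=r+d$. Since $A_\p$ is the fiber at $\p$, the hypothesis at $\p$ yields an element $s\notin\p$ and an $A_s$-module $Q$ with $\add(Q)=\add(N_s)$ and $Q^{\oplus m}\mid M_s$. Form the ring $\Lambda$ of~\eqref{eq:Lambda}. We check that $\sr(\Lambda)\leqslant m$.

For Theorem~\ref{theorem:main}(2), we take $Q=N_s$, $j=1$, $\iota=\pi=1$, and $c=0$. Then $\Lambda$ is a quotient of $E$, and $\sr(E)\leqslant m$ by Lemma~\ref{lemma:jspec}.

For Theorem~\ref{theorem:mult}, the ring $\Lambda$ is a quotient of $B^\varepsilon$, where $B$ is a matrix ring over $E$. By Lemma~\ref{lemma:homotope}(1), the localization of $B^\varepsilon$ at each member of $X$ has stable rank $1$. If $X=\Spec(R)$, then Corollary~\ref{corollary:sr} gives $\sr(B^\varepsilon)\leqslant1+d$. If (J) holds, then Lemmas~\ref{lemma:homotope}(2) and~\ref{lemma:jspec} give the same bound.

Let $k$ be as in Lemma~\ref{lemma:relative}. Since $s^kA\neq0$, the map $\phi$ is trivial modulo $s^kA$. Lifting operations, we may assume that $\phi\in(1,0)+s^k\Hom_A(N\oplus M,N)$. Lemma~\ref{lemma:relative} now shows that $\phi$ is trivial, a contradiction.
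\end{proof}

We return to modules over $S$, which need not be projective.

\begin{proof}[Proof of Theorem~\ref{theorem:short}]
Take $N:=K$. The ring $E$ is module-finite over $R$, so each $E_\p$ is semilocal and satisfies $\p E_\p\subseteq\Jac(E_\p)$. The space $X$ is Noetherian. It is finite-dimensional because the multiplicities at its finitely many minimal members are finite. So (J) holds.

Fix $\p\in X$, and let $Q$ be the direct sum of one copy of each indecomposable summand of $\widehat K_\p$. The Krull--Schmidt Theorem holds over $\widehat S_\p$, so $\add(Q)=\add(\widehat K_\p)$ and $Q^{\oplus(1+\dim_X(\p))}\mid\widehat M_\p$. For $A:=\End_S(K\oplus M)$, the endomorphism ring of $\widehat K_\p\oplus\widehat M_\p$ is $A\otimes_R\widehat R_\p$, which maps onto $A\otimes_R\kappa(\p)$. Passing to projective modules and then to this quotient, we get $\mult_\p(M,K)\geqslant1+\dim_X(\p)$. Apply Theorem~\ref{theorem:mult}.
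\end{proof}

\begin{remark}\label{remark:Baidya}
Conditions (B1)--(B3) imply the hypotheses of Theorem~\ref{theorem:main}(2) with $r=1$ and those of Theorem~\ref{theorem:mult}. Indeed, (B2) gives $\Supp_R(N)=\Supp_R(E)$, $\sr(E_\p)=1$, and $\p E_\p\subseteq\Jac(E_\p)$. The space $X$ is finite-dimensional by~\cite[Remark~6.2]{Bai}. Since $N$ is finitely presented, we can clear denominators in the split surjection of (B3) and in its section, which gives $\delta_\p(M,N)\geqslant1+\dim_X(\p)$.

The conditions on $E_\p$ hold more generally whenever $E$ is integral over $R$. In that case, for $t\in\p R_\p$ and $x\in E_\p$, the element $1-tx$ is a unit of the module-finite algebra $R_\p[x]$, so $\p E_\p\subseteq\Jac(E_\p)$. The ring $E_\p/\p E_\p$ is algebraic over a field, hence strongly $\pi$-regular, and such rings have stable rank $1$ by Ara~\cite{Ara}.
\end{remark}

\begin{corollary}\label{corollary:isolated}
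Let $M$ be a finitely generated module over a commutative Noetherian ring $S$ of finite dimension $d$. Suppose that $M_\p$ is free of rank greater than $d$ for every nonmaximal prime $\p$. Then $K\oplus L\cong K\oplus M\Longrightarrow L\cong M$ for every $K\in\add(M)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:short} with $R=S$. At a nonmaximal prime $\p$, the module $\widehat K_\p$ is free, and $\widehat S_\p$ occurs more than $d$ times in $\widehat M_\p$. At a maximal ideal $\m$, each indecomposable summand of $\widehat K_\m$ occurs in $\widehat M_\m$ because $K\in\add(M)$.
\end{proof}

\section{Cancellation examples and counterexamples}\label{sec:examples}

We begin with Example~\ref{example:1}. Let $\m:=(x_1,\ldots,x_d)$. Away from $\m$, the module $M$ is locally free of rank $\binom{d+2}{3}-1\geqslant d+1$. So cancellation follows from Corollary~\ref{corollary:isolated}.

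To see that (B3) cannot hold, we first note that $\widehat K_\m$ is indecomposable. Its minimal presentation has one relation, so a nontrivial decomposition would have a free summand. This would give a relation with a unit coefficient among the minimal generators of $\m^3\widehat S_\m$, which is impossible. Now let $N$ be finitely generated with $K\in\add(N)$. By the Krull--Schmidt Theorem, $\widehat K_\m\mid\widehat N_\m$, so $\rank(N)\geqslant\rank(K)=\rank(M)>0$. But (B3) at the zero ideal requires $\rank(M)\geqslant(1+d)\rank(N)$.

The next example shows that our bounds are sharp.

\begin{example}
Let $n\geqslant2$ be different from $3$ and $7$, and let $S:=\RR[x_0,\ldots,x_n]/(\sum x_i^2-1)$. Let $K=N=S$ and $M=S^{\oplus n}$. The module $L$ of tangent vector fields satisfies $S\oplus L\cong S\oplus M$ but is not free~\cite{Swa}. With $R=S$, every multiplicity equals $n$, so the bounds in Theorems~\ref{theorem:short} and~\ref{theorem:mult} cannot be lowered by one.

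Now take $R:=\RR[x_1,\ldots,x_d]$ for any $d\in\{0,\ldots,n\}$, and let $\p\in\Spec(R)$. A prime of $S$ that survives in $S_\p$ has dimension at least $\dim(R/\p)$, so $\dim(S_\p)\leqslant n-\dim(R/\p)$. Bass's bound $\sr(S_\p)\leqslant1+\dim(S_\p)$ then gives
\[
\delta_\p(M,N)=n\geqslant\sr(S_\p)+\dim(R/\p)-1.
\]
So the bound in Theorem~\ref{theorem:main}(1) cannot be lowered by one for base rings of any given dimension $d$. Lemma~\ref{lemma:basic} gives $\sr(S)\geqslant n+1$, so equality holds in Corollary~\ref{corollary:sr} in all of these cases.
\end{example}

Two known examples limit Theorem~\ref{theorem:short} in other ways. Mohan Kumar~\cite[Section~3.2]{MK} constructs modules of arbitrarily large rank over $\mathbb Q[x,y,z]$ that are locally free away from one maximal ideal and from which free modules do not cancel. So the condition at maximal ideals cannot be omitted. Next, for a noncommutative division ring $D$ and $S:=D[x,y]$, Ojanguren and Sridharan~\cite{OS} construct a nonfree module $L$ with $S\oplus L\cong S\oplus S$. Taking $D$ of degree at least $3$ over its center shows that multiplicities cannot be computed after extending residue fields.

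Our last example shows that Corollary~\ref{corollary:sr} and the main lemma become false if the prime spectrum is replaced by the $j$-spectrum. This is why (J) includes a condition on Jacobson radicals.

\begin{example}\label{example:j}
\textit{There is an algebra $E$ over a semilocal ring $R$ such that $\sr(E_\m)=1$ for every maximal ideal $\m$, but $\sr(E)>1$.}
\end{example}

\begin{proof}
Obtain $R$ from $\ZZ$ by inverting all primes other than $2$ and $3$, and let $B$ be the factorial domain $R[x_0,x_1,x_2,\ldots]$. For a unit $f$ of $B_{(x_0)}$, let $\chi(f)\in\ZZ/2\ZZ$ be the sum of the $2$-adic and $3$-adic Gauss valuations of $f|_{x_0=0}$. Then $\chi$ is a homomorphism. Obtain $E\subseteq B_{(x_0)}$ from $B$ by inverting every prime element $f\notin x_0B$ with $\chi(f)=0$. Thus $\chi$ vanishes on the units of $E$.

The prime $4+x_0x_1$ is a unit of $E$, so $(2,x_0)$ is unimodular. But $\chi(2+x_0y)=1$ for every $y\in E$. Hence $\sr(E)>1$.

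The rings $E_\m$ are $E[1/\ell]$ for $\ell\in\{2,3\}$. Let $(a,c)$ be unimodular over $E[1/\ell]$, with $c\neq0$. Adding $c$ to $a$ if necessary, we may assume that $x_0\nmid a$. Multiplying by units, we may assume that $a$ and $c$ lie in $B$ and have no prime factor that is invertible in $E[1/\ell]$. Then $a$ and $c$ are coprime in $B$, and $\ell\nmid c$. Choose $i\in\{0,1\}$ with $\chi(\ell^ia)=0$, and choose $n\geqslant1$ such that $x_n$ occurs in neither $a$ nor $c$. The polynomial $\ell^ia+x_0cx_n$ is linear in $x_n$ with coprime coefficients, so it is prime, and $\chi$ vanishes on it. Hence $a+c\,(x_0x_n/\ell^i)$ is a unit of $E[1/\ell]$.
\end{proof}

We leave two questions open. Example~\ref{example:j} concerns stable rank, and we do not know whether the cancellation statement in Theorem~\ref{theorem:main}(2) can itself fail without the condition $\m E_\m\subseteq\Jac(E_\m)$. We also do not know a common generalization of Theorems~\ref{theorem:main}(1) and~\ref{theorem:mult} that counts multiplicities when the rings $E_\p$ have stable rank greater than $1$.

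\end{document}
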